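\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\cat}{\mathbf}
\newcommand\Om{\Omega}
\newcommand\ve{\varepsilon}
\newcommand\D{\mathcal D}
\newcommand\T{\mathbb T}
\newcommand\K{\mathbb K}
\newcommand\map{\operatorname{Map}}
\newcommand\can{\operatorname{Can}}
\newcommand\id{\mathrm{Id}}

\begin{document}

\title[Homotopic descent by an explicit inverse]
{Homotopic descent and codescent\\ by an explicit inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hess's criteria for homotopic descent and
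codescent. A strictly complete object comes with a retraction of the unit of
the monad, and composing with this retraction inverts the canonical descent
data functor on mapping spaces. The verification consists of two equations.

The maps that the criteria assert to be weak equivalences are thus
isomorphisms, and the hypotheses on induced model structures and Reedy
(co)fibrancy can be dropped. If the unit admits a retraction only up to
homotopy, the same two equations yield a homotopy equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem of descent theory is to recover the morphisms $X\to Y$ of a
category from the morphisms $TX\to TY$ that respect descent data, where
$\T=(T,\mu,\eta)$ is a monad. In \cite{hess} Hess posed this problem for
simplicially enriched categories, asking when the canonical map
\[
\can_{X,Y}:\map(X,Y)\to\map_{\D(\T)}(\can X,\can Y):f\mapsto Tf
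\]
is a weak equivalence. Her main criterion \cite[Theorem 5.3]{hess} says that,
under several model-theoretic hypotheses, this is so for bifibrant, strictly
$\T$-complete objects of a simplicial model category. There is a dual criterion
for comonads \cite[Theorem 5.10]{hess}.

We prove both criteria, in stronger form (Theorems \ref{thm:monad} and
\ref{thm:comonad}), by writing down an inverse. Strict completeness of $Y$
supplies, in cosimplicial degree zero, a morphism $r:TY\to Y$ with
$r\circ\eta_Y=\id_Y$, and the inverse of $\can_{X,Y}$ is
\[
g\mapsto r\circ g\circ\eta_X.
\]

The argument in \cite{hess} first treats targets of the form $TY$ by means of
two enriched adjunction isomorphisms. It then resolves $Y$ by its cobar
construction, analyzes matching objects to show that the resolution stays Reedy
fibrant in the category of descent data, and totalizes, invoking Bousfield's
theorem that totalization respects external homotopies \cite{bousfield}. None
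of these steps occurs here, and the proof appeals to no outside result.

The method has classical roots. The formula for the inverse is the one familiar
from Rafael's characterization of separable left adjoints \cite{rafael}, and
its verification is a variant of the split equalizer argument in Beck's theorem
\cite[Chapter VI]{maclane}; see \cite{mesablishvili} for the role of
separability in descent. The closest antecedent is a theorem of Sobral
\cite{sobral}, which we quote from Mesablishvili and Wisbauer
\cite[\S3]{mesablishvili-wisbauer}: if the domain of a left adjoint has
equalizers, then the comparison functor restricts to an equivalence between the
objects at which the unit splits and the retracts of cofree coalgebras. The
treatment in \cite{mesablishvili-wisbauer} constructs a right adjoint to the
comparison functor, evaluates it on cofree coalgebras and passes to retracts.
We claim no novelty for the unenriched statement. Our contribution is to observe
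that Hess's criteria need only a split (co)unit, that a direct calculation then
handles simplices of all dimensions without limits or adjoints, and that the
calculation tolerates a splitting up to homotopy.

Section \ref{sec:simplicial} recalls the definitions. The criteria are stated
and proved in section \ref{sec:descent}, where all of the work is done by
equations \eqref{eq:one} and \eqref{eq:two}. In the appendix we show that strict
completeness is in fact equivalent to the splitting of the unit, which explains
why degree zero suffices.

\subsection{Perspectives}
\begin{itemize}
\item As in \cite{hess}, the simplices of our mapping spaces respect descent
data strictly. Arone and Ching \cite{arone-ching} work instead with derived
mapping spaces of coalgebras, and Sulyma \cite{sulyma} characterizes full
faithfulness of the comparison functor of a homotopy coherent adjunction by a
(co)completeness condition. Their results concern different mapping spaces and
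reach objects whose unit need not split. We do not reprove them.
\item There are several inequivalent notions of contractibility for
(co)simplicial objects \cite{bkr}. Our proof is insensitive to the choice,
provided that it splits the (co)augmentation. Retractions subject to no
associativity condition also underlie the recent two-dimensional absolute
descent theorem of Lucatelli Nunes \cite{nunes}.
\end{itemize}

\subsection{Notation and conventions}
\begin{itemize}
\item Throughout, $\cat S$ is a simplicially enriched category. We assume
neither (co)limits nor (co)tensors, and mapping spaces need not be Kan
complexes.
\item For each $n$, the sets $\map_{\cat S}(X,Y)_n$ are the morphism sets of an
ordinary category $\cat S_n$, whose composition we write as $\circ$. A
\emph{morphism} of $\cat S$ is a morphism of $\cat S_0$. We regard it as a
morphism of every $\cat S_n$ by degeneracy, so that composing with it on either
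side is a simplicial map.
\item Two morphisms $X\to Y$ are \emph{simplicially homotopic} if they lie in
the same path component of $\map_{\cat S}(X,Y)$.
\end{itemize}

\section{Simplicial structures and (co)descent}\label{sec:simplicial}

The notions in this section are those of \cite[\S\S2--4]{hess}, written out one
simplicial degree at a time.

\subsection{Monads and descent}

A monad $\T=(T,\mu,\eta)$ on $\cat S$ is \emph{simplicial} if $T$, $\mu$ and
$\eta$ are simplicially enriched. It then defines a monad on each $\cat S_n$,
compatibly with faces and degeneracies. In particular, $T$ preserves identities
and composites of $n$-simplices, and
\begin{equation}\label{eq:nat}
Tf\circ\eta_X=\eta_Y\circ f\qquad\text{for all }f\in\map_{\cat S}(X,Y)_n.
\end{equation}

\begin{defn}\label{defn:data}
A \emph{descent datum} $(H,m,\delta)$ consists of a $\T$-algebra $(H,m)$ and a
morphism of $\T$-algebras $\delta:(H,m)\to(TH,\mu_H)$ such that
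$m\circ\delta=\id_H$ and $T\delta\circ\delta=T\eta_H\circ\delta$. Descent data
form a simplicially enriched category $\D(\T)$, in which an $n$-simplex from
$(H,m,\delta)$ to $(H',m',\delta')$ is an element $g\in\map_{\cat S}(H,H')_n$
such that
\[
g\circ m=m'\circ Tg\quad\text{and}\quad Tg\circ\delta=\delta'\circ g.
\]
The \emph{canonical descent datum} of an object $X$ is
$\can X=(TX,\mu_X,T\eta_X)$.
\end{defn}

Thus the $n$-simplices of $\map_{\D(\T)}(\can X,\can Y)$ are the elements $g$
of $\map_{\cat S}(TX,TY)_n$ that satisfy $g\circ\mu_X=\mu_Y\circ Tg$ and
\begin{equation}\label{eq:desc}
Tg\circ T\eta_X=T\eta_Y\circ g.
\end{equation}
For $g=Tf$, the first condition is naturality of $\mu$, and the second is $T$
applied to \eqref{eq:nat}. Setting $\can_{X,Y}(f)=Tf$ therefore makes
$\can:\cat S\to\D(\T)$ a simplicial functor.

The \emph{cobar construction} $\Om^\bullet_\T Y$ is the cosimplicial object
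with $\Om^n_\T Y=T^{n+1}Y$, whose cofaces insert $\eta$ and whose
codegeneracies apply $\mu$. It receives a coaugmentation
$\eta^\bullet:cc^\bullet Y\to\Om^\bullet_\T Y$ from the constant cosimplicial
object at $Y$, with $\eta^0=\eta_Y$.

\begin{defn}[{\cite[Definition 4.14]{hess}}]\label{defn:strict}
An object $Y$ is \emph{strictly $\T$-complete} if there is a cosimplicial
morphism $\rho^\bullet:\Om^\bullet_\T Y\to cc^\bullet Y$ such that
$\rho^\bullet\eta^\bullet$ is the identity and $\eta^\bullet\rho^\bullet$ is
externally homotopic to the identity.
\end{defn}

The homotopy plays no part in section \ref{sec:descent}, so we defer the
definition of external homotopy to the appendix.

\subsection{Comonads and codescent}

A simplicial comonad $\K=(K,\Delta,\ve)$ on $\cat S$ is a simplicial monad on
$\cat S^{op}$. The category $\D^{co}(\K)$ of \emph{codescent data} is the
opposite of the category of descent data for that monad, and the canonical
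functor is given by $\can^{co}X=(KX,\Delta_X,K\ve_X)$ and
$\can^{co}_{X,Y}(f)=Kf$. An $n$-simplex from $\can^{co}X$ to $\can^{co}Y$ is an
element $g\in\map_{\cat S}(KX,KY)_n$ satisfying
$Kg\circ\Delta_X=\Delta_Y\circ g$ and
\begin{equation}\label{eq:codesc}
K\ve_Y\circ Kg=g\circ K\ve_X.
\end{equation}
An object $X$ is \emph{strictly $\K$-cocomplete} if it is strictly complete in
$\cat S^{op}$. This means that the augmentation
$\ve_\bullet$ from the bar construction $K^{\bullet+1}X$ to the constant
simplicial object at $X$ has a section $\sigma_\bullet$ such that
$\sigma_\bullet\ve_\bullet$ is externally homotopic to the identity.

\section{Homotopic descent and codescent}\label{sec:descent}

\subsection{Homotopic descent}

\begin{defn}[{\cite[Definition 5.1]{hess}}]
A simplicial monad satisfies \emph{homotopic descent} if $\can_{X,Y}$ is a weak
equivalence of simplicial sets for all objects $X$ and $Y$.
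\end{defn}

\begin{notn}\label{notn:hat}
Let $\T$ be a simplicial monad on a simplicial model category $\cat M$. We write
$\cat M^\wedge_\T$ for the full simplicial subcategory of objects that are
bifibrant and strictly $\T$-complete. Every object of the form $TY$ is strictly
$\T$-complete (a standard fact, reproved in Proposition \ref{prop:split}).
Hence, when $T$ preserves bifibrant objects, $\T$ restricts to a monad
$\widehat\T$ on $\cat M^\wedge_\T$.
\end{notn}

\begin{thm}\label{thm:monad}
Let $\T$ be a simplicial monad on a simplicially enriched category $\cat S$. If
$Y$ is strictly $\T$-complete, then
\[
\can_{X,Y}:\map_{\cat S}(X,Y)\to\map_{\D(\T)}(\can X,\can Y)
\]
is an isomorphism of simplicial sets for every object $X$.

In particular, if $\cat S$ is a simplicial model category and $T$ preserves
bifibrant objects, then $\widehat\T$ satisfies homotopic descent.
\end{thm}

We deduce the theorem from a statement that does not mention the cobar
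construction.

\begin{prop}\label{prop:inverse}
Let $\T$ be a simplicial monad on $\cat S$. If a morphism $r:TY\to Y$ satisfies
$r\circ\eta_Y=\id_Y$, then for every object $X$ the simplicial map
\[
R:\map_{\D(\T)}(\can X,\can Y)\to\map_{\cat S}(X,Y):
g\mapsto r\circ g\circ\eta_X
\]
is inverse to $\can_{X,Y}$.
\end{prop}

\begin{proof}
Let $f\in\map_{\cat S}(X,Y)_n$ and $g\in\map_{\D(\T)}(\can X,\can Y)_n$. By
\eqref{eq:nat} and \eqref{eq:desc}, respectively,
\begin{align}
R(Tf)&=r\circ Tf\circ\eta_X=(r\circ\eta_Y)\circ f,\label{eq:one}\\
T(Rg)&=Tr\circ Tg\circ T\eta_X=T(r\circ\eta_Y)\circ g.\label{eq:two}
\end{align}
Since $r\circ\eta_Y=\id_Y$, the right-hand sides are $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monad}]
In degree zero, the identity $\rho^\bullet\eta^\bullet=\id$ reads
$\rho^0\circ\eta_Y=\id_Y$, so Proposition \ref{prop:inverse} applies with
$r=\rho^0$. The last assertion follows because $\widehat\T$ is the restriction
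of $\T$ to a full subcategory, so that, by Definition \ref{defn:data}, the maps
$\can_{X,Y}$ for $\widehat\T$ are among those for $\T$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:monad} contains Theorem 5.3 and Proposition 5.5 of \cite{hess}.
There it is further assumed that the $\T$-algebras carry a right-induced model
structure, that $\D(\T)$ carries a left-induced model structure compatible with
its enrichment, and that the relevant cobar constructions are Reedy fibrant.
The case $r=\mu_Z:T^2Z\to TZ$ of Proposition \ref{prop:inverse} recovers the
monad half of \cite[Proposition 3.16]{hess}, which is the first step of the
original proof.
\end{rmk}

Equations \eqref{eq:one} and \eqref{eq:two} hold for an arbitrary morphism
$r:TY\to Y$. They therefore also give a criterion whose hypothesis is invariant
under simplicial homotopy equivalence.

\begin{cor}\label{cor:homotopy}
Let $\T$ be a simplicial monad on $\cat S$. If there is a morphism $r:TY\to Y$
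such that $r\circ\eta_Y$ is simplicially homotopic to $\id_Y$, then
$\can_{X,Y}$ is a homotopy equivalence, and hence a weak equivalence, for every
object $X$.
\end{cor}

\begin{proof}
Put $u=r\circ\eta_Y$. By \eqref{eq:one} and \eqref{eq:two}, the two composites
of $R$ and $\can_{X,Y}$ are postcomposition with $u$ in $\cat S$ and with
$\can(u)$ in $\D(\T)$. A finite zigzag of edges joins $u$ to $\id_Y$, and its
image under $\can_{Y,Y}$ joins $\can(u)$ to $\id_{\can Y}$. In any simplicially
enriched category, an edge of $\map(B,B)$ yields a homotopy
\[
\Delta[1]\times\map(A,B)\to\map(B,B)\times\map(A,B)\xrightarrow{\circ}\map(A,B)
\]
between the postcompositions with its two vertices. Both composites are
therefore homotopic to the identity.
\end{proof}

\begin{ex}
Let $\T$ be the simplicial monad on simplicial sets that sends $Y$ to the
discrete simplicial set $\pi_0Y$. Let $Y$ be a contractible Kan complex with
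more than one vertex. The unit $Y\to\Delta[0]$ has no retraction, so $Y$ is not
strictly $\T$-complete, but Corollary \ref{cor:homotopy} applies with $r$ any
vertex. Here $\can_{\Delta[0],Y}$ is the map $Y\to\Delta[0]$, which is a
homotopy equivalence and not an isomorphism.
\end{ex}

\subsection{Homotopic codescent}

A simplicial comonad $\K$ satisfies \emph{homotopic codescent} if every
$\can^{co}_{X,Y}$ is a weak equivalence. If $\K$ acts on a simplicial model
category and $K$ preserves bifibrant objects, then, dually to Notation
\ref{notn:hat}, it restricts to a comonad $\check\K$ on the full subcategory of
bifibrant, strictly $\K$-cocomplete objects. This is the situation in which
$\check\K$ is defined in \cite{hess}, so the next result contains Theorem 5.10
and Proposition 5.12 of that paper.

\begin{thm}\label{thm:comonad}
Let $\K$ be a simplicial comonad on a simplicially enriched category $\cat S$.
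If $X$ is strictly $\K$-cocomplete, or merely if $\ve_X$ has a section, then
\[
\can^{co}_{X,Y}:\map_{\cat S}(X,Y)\to
\map_{\D^{co}(\K)}(\can^{co}X,\can^{co}Y)
\]
is an isomorphism of simplicial sets for every object $Y$.

In particular, if $\cat S$ is a simplicial model category and $K$ preserves
bifibrant objects, then $\check\K$ satisfies homotopic codescent.
\end{thm}

\begin{proof}
Let $s$ be a section of $\ve_X$; if $X$ is strictly cocomplete, take
$s=\sigma_0$. The simplicial map $g\mapsto\ve_Y\circ g\circ s$ is inverse to
$\can^{co}_{X,Y}$, since naturality of $\ve$ and \eqref{eq:codesc} give
\[
\ve_Y\circ Kf\circ s=f\circ\ve_X\circ s=f
\quad\text{and}\quad
K(\ve_Y\circ g\circ s)=g\circ K\ve_X\circ Ks=g.
\]
As before, restriction to a full subcategory does not change these maps.
\end{proof}

\begin{rmk}
By Corollary \ref{cor:homotopy} applied to $\cat S^{op}$, if $\ve_X$ has a
section up to simplicial homotopy, then $\can^{co}_{X,Y}$ is a homotopy
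equivalence for every $Y$.
\end{rmk}

\appendix

\section{Strict completeness and split units}

We show here that nothing was lost in discarding all of Definition
\ref{defn:strict} except $\rho^0$.

An \emph{elementary external homotopy} between two cosimplicial morphisms
$A^\bullet\to B^\bullet$ is a family of morphisms $h_\alpha:A^q\to B^q$, indexed
by the order-preserving maps $\alpha:[q]\to[1]$, $q\geq0$, such that
\[
h_\alpha\circ A(\theta)=B(\theta)\circ h_{\alpha\theta}
\qquad\text{for all order-preserving }\theta:[p]\to[q],
\]
and such that the constant maps $\alpha=0$ and $\alpha=1$ give the two morphisms
in question. \emph{External homotopy} is the equivalence relation that these
generate. When finite products exist, such a family is precisely a morphism
from $A^\bullet$ to the external cotensor of $B^\bullet$ with $\Delta[1]$, whose
$q$th term is $\prod_{\Delta[1]_q}B^q$. We thus recover the notion used in
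\cite{bousfield} and \cite{hess}.

\begin{prop}\label{prop:split}
Let $\T$ be a monad on any category. An object $Y$ is strictly $\T$-complete if
and only if $\eta_Y$ has a retraction. In particular, $TZ$ is strictly
$\T$-complete for every $Z$, since $\mu_Z\circ\eta_{TZ}=\id_{TZ}$.
\end{prop}

\begin{proof}
If $Y$ is strictly $\T$-complete, then $\rho^0$ is a retraction. Conversely,
suppose that $r\circ\eta_Y=\id_Y$. The formulas below are those of the usual
contraction of the cobar construction on an algebra, with $r$ in place of the
structure map.

Write $\underline k$ for the ordinal with $k\geq0$ elements. The monad assigns
to each order-preserving map $b:\underline k\to\underline l$ a natural
transformation $\langle b\rangle:T^k\to T^l$. This assignment is functorial,
takes ordinal sums to horizontal composites, and sends
$\underline0\to\underline1$ to $\eta$ and $\underline2\to\underline1$ to $\mu$
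\cite[VII.5]{maclane}. Its restriction to the nonempty ordinals
$[n]=\underline{n+1}$, evaluated at $Y$, is $\Om^\bullet_\T Y$. Let
$\eta^{(k)}:Y\to T^kY$ and $\mu^{(k)}:T^kY\to TY$ be induced by the unique maps
$\underline0\to\underline k$ and $\underline k\to\underline1$. By uniqueness,
\[
\langle b\rangle_Y\circ\eta^{(k)}=\eta^{(l)},\qquad
\mu^{(l)}\circ\langle b\rangle_Y=\mu^{(k)},\qquad
\mu^{(k)}\circ\eta^{(k)}=\eta_Y.
\]
Hence $\rho^n=r\circ\mu^{(n+1)}$ defines a cosimplicial retraction of the
coaugmentation $\eta^n=\eta^{(n+1)}$. Moreover, the endomorphisms
$e_k=\eta^{(k)}\circ r\circ\mu^{(k)}$ of $T^kY$ satisfy
\[
e_0=\id_Y,\qquad e_{n+1}=\eta^n\circ\rho^n,\qquad
e_l\circ\langle b\rangle_Y=\langle b\rangle_Y\circ e_k.
\]

If the fibers of $\alpha:[q]\to[1]$ over $0$ and $1$ have $j$ and $l$ elements,
set $h_\alpha=T^j(e_l)$. The two constant maps give the identity and
$\eta^q\circ\rho^q$. Given $\theta:[p]\to[q]$, let the fibers of $\alpha\theta$
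have $i$ and $k$ elements. Then $\theta$ is the ordinal sum of maps
$a:\underline i\to\underline j$ and $b:\underline k\to\underline l$. Using
naturality of $\langle a\rangle$, we find that
\begin{align*}
h_\alpha\circ\langle\theta\rangle_Y
&=T^j(e_l)\circ\langle a\rangle_{T^lY}\circ T^i\langle b\rangle_Y
=\langle a\rangle_{T^lY}\circ T^i\big(e_l\circ\langle b\rangle_Y\big)\\
&=\langle a\rangle_{T^lY}\circ T^i\big(\langle b\rangle_Y\circ e_k\big)
=\langle\theta\rangle_Y\circ h_{\alpha\theta}.
\end{align*}
The $h_\alpha$ therefore form the required external homotopy.
\end{proof}

\begin{rmk}
In \cite[Remark 5.6]{hess} Hess asks when a descent datum that is strictly
complete for the cofree-coalgebra monad on $\D(\T)$ is weakly equivalent to
$\can Y$ for some strictly $\T$-complete $Y$. Such a datum is a retract of a
cofree coalgebra. Since model categories have equalizers, Sobral's theorem, as
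quoted in the introduction, makes it isomorphic to $\can Y$ for some $Y$ whose
unit splits. This $Y$ is strictly $\T$-complete by Proposition
\ref{prop:split}, so no further condition is needed. We do not assert that $Y$
is bifibrant.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{arone-ching}
G. Arone and M. Ching, \emph{A classification of Taylor towers of functors of
spaces and spectra}, Adv. Math. \textbf{272} (2015), 471--552.

\bibitem{bkr}
M. Barr, J. F. Kennison and R. Raphael, \emph{Contractible simplicial objects},
Comment. Math. Univ. Carolin. \textbf{60} (2019), 473--495.

\bibitem{bousfield}
A. K. Bousfield, \emph{Cosimplicial resolutions and homotopy spectral sequences
in model categories}, Geom. Topol. \textbf{7} (2003), 1001--1053.

\bibitem{hess}
K. Hess, \emph{A general framework for homotopic descent and codescent},
arXiv:1001.1556, 2010.

\bibitem{nunes}
F. Lucatelli Nunes, \emph{Absolute descent and the B\'enabou--Roubaud theorem},
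arXiv:2611.01654, 2026.

\bibitem{maclane}
S. Mac Lane, \emph{Categories for the working mathematician}, second ed.,
Graduate Texts in Mathematics, vol.~5, Springer, 1998.

\bibitem{mesablishvili}
B. Mesablishvili, \emph{Monads of effective descent type and comonadicity},
Theory Appl. Categ. \textbf{16} (2006), 1--45.

\bibitem{mesablishvili-wisbauer}
B. Mesablishvili and R. Wisbauer, \emph{Bimonads and Hopf monads on
categories}, arXiv:0710.1163, 2007.

\bibitem{rafael}
M. D. Rafael, \emph{Separable functors revisited}, Comm. Algebra \textbf{18}
(1990), 1445--1459.

\bibitem{sobral}
M. Sobral, \emph{Restricting the comparison functor of an adjunction to
projective objects}, Quaestiones Math. \textbf{6} (1983), 303--312.

\bibitem{sulyma}
Y. J. F. Sulyma, \emph{$\infty$-categorical monadicity and descent},
arXiv:1609.05642, 2016.

\end{thebibliography}

\end{document}
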